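\documentclass[letterpaper,leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}.\ }
\def\R{\mathbb{R}}
\def\ud{\,\mathrm{d}}
\def\ue{\mathrm{e}}
\def\p{\partial}
\def\e{\varepsilon}
\def\ls{\lesssim}
\def\nx{\nabla_x}
\def\dx{\Delta_x}
\def\id{\mathbf{1}}
\def\pp{\mathfrak{p}}
\def\fb{f^B_1}
\def\mh{\mu^{\frac12}}
\def\mhh{\mu^{-\frac12}}
\def\lc{\mathcal{L}}
\def\LL{\mathbb{L}}
\def\MM{\mathbb{M}}
\def\KK{\mathsf{K}}
\def\nk{\mathcal{N}}
\def\zk{\mathcal{Z}}
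\def\wk{\mathcal{W}}
\def\Et{\widetilde{E}}
\def\kh{\widehat{\kappa}}
\def\lw{L^{\infty}_{\varrho,\vartheta}}

\begin{document}

\title[A Short Construction of the Ghost-Effect Expansion]{Ghost Effect from Boltzmann Theory:\\ A Short Construction of the Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a hard-sphere gas in a bounded domain $\Omega\subset\R^3$ obey the steady Boltzmann equation $v\cdot\nx\mathfrak{F}=\e^{-1}Q[\mathfrak{F},\mathfrak{F}]$, with diffuse reflection at a wall whose temperature $T_w$ does not depend on $\e$. As $\e\to0$, the Hilbert expansion
\begin{align}\label{expansion}
\mathfrak{F}\approx\mu+\mh\big(\e f_1+\e^2f_2\big)+\e\mh_w\fb
\end{align}
around a local Maxwellian $\mu$ of density $\rho$ and temperature $T$ is governed by the ghost-effect system
\begin{align}\label{ghost}
\left\{
\begin{aligned}
&\rho T=P,\qquad \rho\,u_1\cdot\nx u_1+\nx\pp=\nx\cdot\big(\tau^{(1)}-\tau^{(2)}\big),\\
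&\nx\cdot(\rho u_1)=0,\qquad \nx\cdot\Big(\kappa\frac{\nx T}{2T^2}\Big)=5P\,\nx\cdot u_1,\\
&T|_{\p\Omega}=T_w,\qquad u_1|_{\p\Omega}=\beta_0(T_w)\nabla T_w.
\end{aligned}
\right.
\end{align}
For small $\abs{\nabla T_w}_{W^{3,\infty}}$, Esposito, Guo, Marra and Wu solved this system and constructed $f_1$, $f_2$ and $\fb$. We give a simpler proof of their theorem. Three linear operators are inverted at the constant state $T=1$, after which every term of the expansion is an explicit formula. No half-space theory is assumed. One estimate in their statement, on the third tangential derivatives of $\fb$, is false under that hypothesis alone. We give a counterexample, and prove the estimate when $T_w$ is also bounded in $C^{4,\alpha}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A temperature gradient along a wall sets a rarefied gas in motion. The speed of this thermal creep is of the order of the Knudsen number $\e$, but so is the heat conductivity. The flow therefore disappears as $\e\to0$ and still changes the limiting temperature, which is the phenomenon Sone named the ghost effect. The equations go back to Kogan, Galkin and Fridlender \cite{KGF} and to Sone, whose book \cite{Sone} gives a full account. For the unsteady problem see \cite{DEL,Bobylev,LST}.

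Esposito, Guo, Marra and Wu justified the limit in two papers. In \cite{EGMW} they construct the terms of \eqref{expansion}, and in \cite{EGMW2} they estimate the remainder. Our subject is the main theorem of \cite{EGMW}, of which we know no other proof. That proof quotes the weighted $L^\infty$ theory of the Milne problem. It then differentiates the problem along the wall, and the flux condition and the limit at infinity have to be checked again at each order. The layer is built in two stages, the fluid system is rewritten and solved by iteration, and a Neumann problem corrects the mass flux.

We use one principle instead: an operator close to an isomorphism is an isomorphism, and inversion is smooth. To apply it we work with $F=\mh f$ in place of $f$. The linearized collision operator is then linear in the Maxwellian, and the solvability conditions do not involve the temperature. Thus the collision operator and the Milne problem are smooth families of operators between \emph{fixed} Banach spaces, and it suffices to invert them at $T=1$. The fluid system needs no preparation, since its linearization at $T=1$ is triangular. Each of $f_1,f_2,\fb$ is then a finite sum of scalar coefficients times profiles depending smoothly on $T$, and its derivatives are estimated by the Leibniz rule.

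The Milne problem at a fixed Maxwellian is classical \cite{BCN,CGS,GP}; for bounds with Gaussian weights see \cite{Wu,HW}. We need a version that loses nothing in the decay rate, and we include a short proof. Its ingredients are known. The splitting by the flux form comes from abstract transport theory \cite{Beals,GMZ}, and the exponential weight is used as in \cite{UYY}. Taking norms in the space variable first, to pass from $L^2$ to $L^\infty$, is in the spirit of \cite{GP,BG}. The closest existence proofs are the Hilbert space arguments of \cite{LLS,Bernhoff}, which add a damping term and later remove it. Our choice of test functions avoids that step. The comparison of a local Maxwellian with one global Gaussian is due to Caflisch \cite{Caflisch}, and the description of the layer by a few universal profiles is standard in the formal theory \cite{Sone}.

\subsection{Formulation of the Problem}

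Let $\Omega\subset\R^3$ be a bounded $C^{3,1}$ domain with outward normal $n$. This is the regularity needed to define $W^{4,\infty}(\p\Omega)$; see also Remark \ref{rem:domain}. We write $Q$ for the symmetrized hard-sphere operator
\begin{align*}
Q[F,G](v):=\frac{q_0}{2}\iint_{\R^3\times\mathbb{S}^2}\abs{\omega\cdot(v-u)}\Big(F(u_*)G(v_*)+F(v_*)G(u_*)-F(u)G(v)-F(v)G(u)\Big)\ud\omega\ud u,
\end{align*}
where $q_0>0$ and $u_*-u=v-v_*=\big((v-u)\cdot\omega\big)\omega$. A density $F$ satisfies the diffuse-reflection condition when it is a multiple of $\ue^{-\abs{v}^2/2T_w}$ on $\{v\cdot n<0\}$ and its mass flux $\int(v\cdot n)F\ud v$ vanishes.

Fix $P>0$. The Maxwellian of pressure $P$ and temperature $\theta$, and its $\theta$-derivative, are
\begin{align*}
\mu_\theta(v):=\frac{P}{\theta(2\pi\theta)^{3/2}}\ue^{-\frac{\abs{v}^2}{2\theta}},\qquad \dot\mu_\theta=\frac{\abs{v}^2-5\theta}{2\theta^2}\mu_\theta.
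\end{align*}
Put $\mu:=\mu_{T(x)}$ and $\mu_w:=\mu_{T_w}$. Let $\lc f:=-2\mhh Q[\mu,\mh f]$ and $\Gamma[f,g]:=\mhh Q[\mh f,\mh g]$. The kernel of $\lc$ is $\nk=\mh\operatorname{span}\{1,v,\abs{v}^2\}$, and $\lc^{-1}$ acts on $\nk^\perp$. With $\overline{\mathscr{A}}:=v(\abs{v}^2-5T)\mh$ and $\mathscr{A}:=\lc^{-1}\overline{\mathscr{A}}$, the coefficients and stresses in \eqref{ghost} are
\begin{gather*}
\kappa\id:=\int\mathscr{A}\otimes\overline{\mathscr{A}}\ud v,\qquad \lambda:=\frac1T\int v_1v_2\mh\lc^{-1}\big[v_1v_2\mh\big]\ud v,\\
\tau^{(1)}:=\lambda\Big(\nx u_1+(\nx u_1)^t-\tfrac23(\nx\cdot u_1)\id\Big),\\
\tau^{(2)}:=\frac{\lambda^2}{P}\Big(K_1\big(\nx^2T-\tfrac13\dx T\,\id\big)+\frac{K_2}{T}\big(\nx T\otimes\nx T-\tfrac13\abs{\nx T}^2\id\big)\Big),
\end{gather*}
where $K_1,K_2$ are constants. The gradient $\nabla T_w$ is tangential, and the creep coefficient $\beta_0$ comes from the Milne problem, see \eqref{limits}.

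We parametrize $\nk$ by
\begin{align}\label{Pi}
\Pi[\rho',u',T']:=\mh\Big(\frac{\rho'}{\rho}+\frac{u'\cdot v}{T}+T'\frac{\abs{v}^2-3T}{2T^2}\Big)
=\mhh\Big(\frac{T\rho'+\rho T'}{P}\mu+\frac{u'\cdot v}{T}\mu+T'\dot\mu_T\Big).
\end{align}
The interior terms to be constructed are
\begin{align}
f_1&=-\mathscr{A}\cdot\frac{\nx T}{2T^2}+\Pi[\rho_1,u_1,T_1],\label{f1}\\
f_2&=\lc^{-1}\Big[\Gamma[f_1,f_1]-\mhh v\cdot\nx\big(\mh f_1\big)\Big]+\Pi[\rho_2,u_2,T_2].\label{f2}
\end{align}
For the layer, fix finitely many $C^{3,1}$ charts $(\iota_1,\iota_2)$ covering $\p\Omega$, each with a $C^{2,1}$ orthonormal tangent frame $(\varsigma_1,\varsigma_2)$. They may follow the principal directions, as in \cite{EGMW}, but need not. Let $\eta:=\e^{-1}\operatorname{dist}(x,\p\Omega)$ and $\xi:=-(v\cdot n,v\cdot\varsigma_1,v\cdot\varsigma_2)$. At each point of the wall, $\Phi$ is to solve the Milne problem
\begin{align}\label{Milne}
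\xi_1\p_\eta\Phi+\lc\Phi=0,\qquad \Phi\big|_{\eta=0,\ \xi_1>0}=\mathscr{A}\cdot\frac{\nx T}{2T^2},\qquad \int\xi_1\mh_w\Phi\ud\xi=0,
\end{align}
and to converge exponentially, as $\eta\to\infty$, to some $\Phi_\infty=\Pi[\rho^B,u^B,T^B]$. Take a smooth $\chi$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and set
\begin{align}\label{fB}
\fb:=\chi_\e\,(\Phi-\Phi_\infty),\qquad \chi_\e:=\big(1-\chi(\e^{-1}\xi_1)\big)\chi(\e\eta).
\end{align}
The construction in \cite{EGMW} meets the following conditions, and we require them too.
\begin{itemize}
\item[(M1)] In $\Omega$ we have $T\rho_1+\rho T_1=0$ and $T\rho_2+\rho T_2=\pp$, and the argument of $\lc^{-1}$ in \eqref{f2} lies in $\nk^\perp$.
\item[(M2)] On $\p\Omega$ we have $(u_1,T_1)=(u^B,T^B)$, and $\mh_w(f_1+\Phi-\Phi_\infty)$ satisfies the diffuse-reflection condition.
\item[(M3)] The right side of \eqref{expansion} has zero mass flux at each point of $\p\Omega$.
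\end{itemize}

\subsection{Notation and Convention}

Norms over $\Omega$ are written $\nm{\cdot}$ and norms over $\p\Omega$ are written $\abs{\cdot}$. The size of the data is
\begin{align*}
\delta:=\abs{T_w-1}_{W^{4,\infty}}.
\end{align*}
Under the normalization $T_w=1+O(\abs{\nabla T_w}_{L^\infty})$ of \cite{EGMW}, it is comparable to $\abs{\nabla T_w}_{W^{3,\infty}}$.

Fix $0\le\varrho<\frac12$ and $\vartheta\ge0$. The norm of $\lw$ is the essential supremum of $\br{v}^\vartheta\ue^{\varrho\abs{v}^2/2T_M}\abs{f}$. In \cite{EGMW} the constant $T_M$ tends to $1$ as $\delta\to0$; we allow any $T_M$ near $1$. The space $W^{k,s}\lw$ consists of the $W^{k,s}$ functions of $x$ with values in $\lw(\R^3)$. Its norm dominates the one taken in the opposite order. Derivatives in $\iota_i$ are taken at fixed $(\eta,\xi)$. Constants implied by $\ls$ and $O(\cdot)$ may depend on $\Omega$, the fixed parameters and the exponents in the norms, but never on $T_w$, $T_M$ or $\e$.

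\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
There are $\delta_0,\delta_1,K_0>0$ such that, if $\delta\le\delta_0$ and $\abs{T_M-1}\le\delta_0$, the following holds for all $s\in[2,\infty)$ and $\e\in(0,1]$.
\begin{itemize}
\item[(i)] Problem \eqref{ghost} has exactly one solution with $\int_\Omega\pp=0$ and $\nm{u_1}_{H^3}+\nm{\pp}_{H^2}+\nm{T-1}_{H^4}<\delta_1$. It satisfies
\begin{align}\label{est:fluid}
\nm{u_1}_{W^{3,s}}+\nm{\pp}_{W^{2,s}}+\nm{T-1}_{W^{4,s}}\ls\delta.
\end{align}
\item[(ii)] There are $f_1,f_2,\fb$ of the form \eqref{f1}, \eqref{f2}, \eqref{fB} which satisfy {\rm(M1)--(M3)} and
\begin{align}
\nm{f_1}_{W^{3,s}\lw}+\abs{f_1}_{W^{3-\frac1s,s}\lw}&\ls\delta,\label{est:f1}\\
\nm{f_2}_{W^{2,s}\lw}+\abs{f_2}_{W^{2-\frac1s,s}\lw}&\ls\delta.\label{est:f2}
\end{align}
Moreover, for $i=1,2$,
\begin{align}\label{est:fB}
\sum_{r=0}^2\nm{\ue^{K_0\eta}\p_{\iota_i}^r\fb}_{\lw}\ls\delta,\qquad
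\nm{\ue^{K_0\eta}\p_{\iota_i}^3\fb}_{\lw}\ls\delta+\abs{\p_nT}_{W^{3,\infty}}.
\end{align}
\item[(iii)] If $\p\Omega$ and $T_w$ are of class $C^{4,\alpha}$ for some $\alpha\in(0,1)$, then
\begin{align}\label{est:top}
\nm{\ue^{K_0\eta}\p_{\iota_i}^3\fb}_{\lw}\ls\delta^{\frac12}\abs{T_w-1}_{C^{4,\alpha}}^{\frac12}.
\end{align}
\end{itemize}
\end{theorem}

Theorem 1.1 of \cite{EGMW} bounds the same norms by a quantity $o_T$ that tends to $0$ with $\delta$. Parts (i) and (ii) give this with $o_T=\delta$ for every norm except that of $\p^3_{\iota_i}\fb$. Part (iii) gives it for that norm too, but only when $T_w$ stays in a bounded set of $C^{4,\alpha}$. No such condition appears in \cite{EGMW}. The proof there uses $\nx T\in W^{3,\infty}(\p\Omega)$, which does not follow from \eqref{est:fluid}, and without a further condition the claim is false.

\begin{proposition}\label{prop:counter}
On a unit ball there are smooth wall temperatures, each equal to $1$ at some point, for which $\delta\to0$ and $\nm{\p^3_{\iota_1}\fb}_{\lw}\to\infty$, uniformly for small $\e$.
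\end{proposition}

Parts (i) and (ii) are proved in Sections \ref{sec:analysis} and \ref{sec:construction}. Section \ref{sec:top} contains part (iii) and the counterexample.

\section{Asymptotic Analysis}\label{sec:analysis}

Here we prepare the velocity profiles, treating the temperature as a parameter $\theta$. It ranges over a compact interval $I$ centered at $1$, which we shrink finitely many times. A family in a Banach space is \emph{smooth} if it is $C^\infty$ in $\theta\in I$ for the norm. The open mapping theorem and the Neumann series give the following principle.
\begin{itemize}
\item[(P)] If a smooth family of bounded operators between two Banach spaces is bijective at $\theta=1$, then it is invertible near $\theta=1$ and the inverses form a smooth family.
\end{itemize}

\subsection{Linearized Boltzmann Operator}

Fix $a$ with $\frac14+\frac\varrho2<a<\frac12$, and let
\begin{align*}
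E:=\ue^{-a\abs{v}^2}L^\infty(\R^3),\qquad \Et:=\br{v}E.
\end{align*}
Let $E_0$ and $\Et_0$ be the closed subspaces defined by $\int(1,v,\abs{v}^2)F\ud v=0$. Since $a<\frac12$, any polynomial in $v$ times $\mu_\theta$ is a smooth family in $E$. Since $a>\frac14+\frac\varrho2$,
\begin{align}\label{weight}
F\mapsto\mhh_\theta F\ \text{ is a smooth family of bounded maps }E\to\lw,
\end{align}
uniformly for $T_M\in I$. The identity $\abs{u_*}^2+\abs{v_*}^2=\abs{u}^2+\abs{v}^2$ bounds each of the four terms of $Q[F,G]$ by $C\br{v}\ue^{-a\abs{v}^2}\nm{F}_E\nm{G}_E$. So $Q:E\times E\to\Et_0$ is bounded, and
\begin{align*}
\LL_\theta F:=-2Q[\mu_\theta,F]
\end{align*}
is a smooth family of bounded maps $E\to\Et_0$. Note that $\LL_T[\mh f]=\mh\lc f$.

For the rest of this section $M:=\mu_1$, $L$ is the operator $\lc$ at $T=1$, and $\nk$ is its kernel. We write $(\cdot,\cdot)$ for the product of $L^2(\R^3)$. The only kinetic results we quote are the following standard ones \cite[Chapter 3]{Glassey}, \cite[Section 2]{Guo}. One has $L=\nu-K$, with $\nu$ comparable to $\br{v}$. The form $(Lf,g)$ is bounded and symmetric on $L^2_\nu:=L^2(\nu\ud v)$, and coercive on $L^2_\nu\cap\nk^\perp$. For each $b\in[0,\frac14)$ there is $c>0$ such that the kernel $k$ of $K$ satisfies
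\begin{align}\label{Grad}
\abs{k(v,u)}\ue^{b\abs{v}^2-b\abs{u}^2}\ls\frac{\ue^{-c\abs{v-u}^2}}{\abs{v-u}},\qquad
\int\abs{k(v,u)}\ue^{b\abs{v}^2-b\abs{u}^2}\ud u\ls\br{v}^{-1}.
\end{align}
Let $\KK$ be the operator with kernel $\abs{k}$. Put $w:=\ue^{(a-\frac14)\abs{v}^2}$, so that $M^{\frac12}f\in E$ means $\abs{f}\ls w^{-1}$. Because (P) asks only for bijectivity, the constants in the proofs of this section may depend on the functions at hand.

\begin{lemma}\label{lem:weight}
If $0\le U\in L^2(\R^3)$ and $U\ls w^{-1}+\KK U$, then $U\ls w^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{Grad}, $k(v,\cdot)$ is bounded in $L^2$, so $U$ is bounded. The truncated weight $w_R:=\min(w,R)$ satisfies $w_R(v)/w_R(u)\le1+w(v)/w(u)$. Hence \eqref{Grad} gives $w_RU\le C+C\br{v}^{-1}\nm{w_RU}_{L^\infty}$, with $C$ independent of $R$. Use this where $\br{v}\ge2C$, and the boundedness of $U$ elsewhere. We get a bound on $\nm{w_RU}_{L^\infty}$ independent of $R$, and let $R\to\infty$.
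\end{proof}

\begin{lemma}\label{lem:inverse}
The operators $\LL_\theta:E_0\to\Et_0$ have a smooth family of inverses.
\end{lemma}

\begin{proof}
Coercivity shows that $\LL_1$ is injective on $E_0$. For $S\in\Et_0$, the Lax--Milgram lemma gives $f\in L^2_\nu\cap\nk^\perp$ with $Lf=M^{-\frac12}S$. Then $\abs{f}\ls w^{-1}+\KK\abs{f}$, so $M^{\frac12}f\in E_0$ by Lemma \ref{lem:weight}. Now apply (P).
\end{proof}

In particular $\kappa$ and $\lambda$ are smooth functions of the temperature, and they are positive by coercivity. Put $\kh(\theta):=\kappa(\theta)/2\theta^2$. As $\int v\otimes v\,\mu_\theta\ud v=P\id$ does not depend on $\theta$, the components of $v\dot\mu_\theta$ lie in $\Et_0$. This gives a smooth family
\begin{align}\label{A}
A_\theta:=\LL_\theta^{-1}[v\dot\mu_\theta],\qquad\text{with}\quad A_T=\frac{\mh\mathscr{A}}{2T^2},\quad \int\abs{v}^2v\otimes A_\theta\ud v=\kh\id.
\end{align}
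Since $\LL_\theta$ commutes with orthogonal changes of $v$, $A_\theta$ is $v$ times a radial function.

\subsection{Milne Problem with Temperature Dependence}

For a function of $\eta>0$, let $\abs{y}_*$ be the norm of $\ue^{K_0\eta}y$ in $L^2\cap L^\infty(\R_+)$. Define Banach spaces of functions of $(\eta,\xi)$, with their natural norms, by
\begin{align*}
Y:=\big\{S:\ \abs{S}_*\in\Et,\ \ S(\eta,\cdot)\in\Et_0\text{ for a.e. }\eta\big\},\qquad
X:=\big\{G:\ \abs{G}_*\in E,\ \ \xi_1\p_\eta G\in Y\big\}.
\end{align*}
Any $G\in X$ is Lipschitz in $\eta$ for a.e.\ $\xi$, so $\nm{G(\eta)}_E\le\ue^{-K_0\eta}\nm{G}_X$ for all $\eta\ge0$. Its fluxes are constant in $\eta$ and tend to zero, whence
\begin{align}\label{flux}
\int\xi_1\big(1,\xi,\abs{\xi}^2\big)G(\eta,\xi)\ud\xi=0.
\end{align}
Let $E_+$ be the restriction of $E$ to $\{\xi_1>0\}$. For $c=(c_0,c_1,c_2,c_3)$ put $m_\theta[c]:=c_0\mu_\theta+c_1\dot\mu_\theta+\theta^{-1}(c_2\xi_2+c_3\xi_3)\mu_\theta$. The Milne problem, with its state at infinity as an unknown, is the operator
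\begin{align*}
\MM_\theta:X\times\R^4\to Y\times E_+,\qquad
\MM_\theta(G,c):=\Big(\xi_1\p_\eta G+\LL_\theta G,\ \big(G(0)+m_\theta[c]\big)\big|_{\xi_1>0}\Big).
\end{align*}
By Minkowski's inequality the bound on $Q$ also gives $\nm{Q[F,G]}_Y\ls\nm{F}_E\nm{\abs{G}_*}_E$. Thus $\MM_\theta$ is a smooth family.

\begin{theorem}\label{thm:Milne}
If $K_0>0$ is small enough, the operators $\MM_\theta$ have a smooth family of inverses.
\end{theorem}

We use Lions' form of the Lax--Milgram lemma \cite[Chapter III, \S1]{Lions}. Let $\mathcal{D}$ be a subspace, not necessarily closed, of a Hilbert space $\mathcal{H}$. Let $B$ be bilinear on $\mathcal{H}\times\mathcal{D}$, continuous in its first argument, and coercive on $\mathcal{D}$ for the norm of $\mathcal{H}$. Then every bounded functional on $\mathcal{H}$ agrees on $\mathcal{D}$ with $B(y,\cdot)$ for some $y\in\mathcal{H}$.

\begin{proof}[Proof of Theorem \ref{thm:Milne}]
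By (P), we only have to show that $\MM_1$ is bijective. The flux form $[f,g]:=\int\xi_1fg\ud\xi$ is bounded on $L^2_\nu$. It vanishes identically on $\nk_0:=M^{-\frac12}m_1[\R^4]$, the four-dimensional space of elements of $\nk$ that are even in $\xi_1$.

\step{Uniqueness}
Suppose $\MM_1(G,c)=0$, and put $f:=M^{-\frac12}G$, $f_\infty:=M^{-\frac12}m_1[c]$. The energy identity and \eqref{flux} give
\begin{align*}
2\int_0^\infty(Lf,f)\ud\eta=[f(0),f(0)]=[f(0)+f_\infty,f(0)+f_\infty]\le0.
\end{align*}
So $Lf=0$, and then $\p_\eta f=0$. Since $f$ decays, $f=0$, and the boundary condition gives $c=0$.

\step{Splitting}
Let
\begin{align*}
\zk:=\{z\in\nk:\ \xi_1z\perp\nk\}=M^{\frac12}\operatorname{span}\{\xi_2,\xi_3,\abs{\xi}^2-5\},\qquad \wk:=\nk\oplus L^{-1}(\xi_1\zk).
\end{align*}
Then $\dim\wk=8$, and $(L^{-1}\xi_1z,\xi_1z')$ is an inner product on $\zk$. The flux form is nondegenerate on $\wk$. Indeed, suppose $[\psi+L^{-1}\xi_1z,\wk]=0$ with $\psi\in\nk$ and $z\in\zk$. Pairing with $z$ gives $z=0$, pairing with $\nk$ then gives $\psi\in\zk$, and pairing with $L^{-1}\xi_1\psi$ gives $\psi=0$. It follows, by counting dimensions for the first identity, that
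\begin{align}\label{split}
\{\psi\in\wk:[\psi,\nk_0]=0\}=\nk_0,\qquad L^2_\nu=V\oplus\wk\quad\text{with}\quad V:=\{f:[f,\wk]=0\}.
\end{align}
Also $(LV,\wk)=0$, because $L\wk=\xi_1\zk$. The projection onto $V$ is bounded and annihilates $\nk$, so $L$ is coercive on $V$. Fix $K_0$ so small that $L-K_0\xi_1$ is still coercive on $V$ and $\tilde\nu:=\nu-K_0\xi_1\ge\nu/2$.

\step{Existence}
Substitute $G=M^{\frac12}\ue^{-K_0\eta}g$. We are given $\sigma(\eta)\perp\nk$ and $h$, with $\nm{\sigma(\cdot,\xi)}_{L^2\cap L^\infty}\ls\nu w^{-1}$ and $\abs{h}\ls w^{-1}$. We must find $g$ and $g_\infty\in\nk_0$ such that
\begin{align}\label{g}
\xi_1\p_\eta g+(L-K_0\xi_1)g=\sigma,\qquad \big(g(0)+g_\infty\big)\big|_{\xi_1>0}=h,\qquad \nm{g(\cdot,\xi)}_{L^2\cap L^\infty}\ls w^{-1}.
\end{align}
The condition $\xi_1\p_\eta G\in Y$ then follows from the equation.

The inner product on $\zk$ determines $z\in L^2\cap L^\infty(\R_+;\zk)$ with $\sigma-\xi_1z\perp\wk$. The function $-\int_0^\infty\ue^{-K_0t}z(\eta+t)\ud t$ solves the equation with source $\xi_1z$ and obeys the required bound. Subtracting it, we may assume $\sigma\perp\wk$.

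Apply Lions' lemma with
\begin{gather*}
\mathcal{H}:=L^2(\R_+;V)\times L^2(\abs{\xi_1}\ud\xi),\qquad
\mathcal{D}:=\big\{(\phi,\psi):\ \phi\in C^1_c([0,\infty);V),\ \psi-\phi(0)\in\nk_0\big\},\\
B\big((g,\gamma),(\phi,\psi)\big):=\int_0^\infty\Big((Lg,\phi)-[g,\p_\eta\phi+K_0\phi]\Big)\ud\eta+\int_{\xi_1<0}\abs{\xi_1}\gamma\psi\ud\xi.
\end{gather*}
On $\mathcal{D}$ we have $[\phi(0),\phi(0)]=[\psi,\psi]$, so $B$ is coercive:
\begin{align*}
B\big((\phi,\psi),(\phi,\psi)\big)=\int_0^\infty\big((L-K_0\xi_1)\phi,\phi\big)\ud\eta+\frac12\int_{\R^3}\abs{\xi_1}\psi^2\ud\xi.
\end{align*}
Let $(g,\gamma)$ represent the functional $\int_0^\infty(\sigma,\phi)\ud\eta+\int_{\xi_1>0}\xi_1h\psi\ud\xi$. The values of $\gamma$ on $\{\xi_1>0\}$ do not enter $B$, so we may set $\gamma=h$ there. Then
\begin{align}\label{weak}
\int_0^\infty\Big((Lg-\sigma,\phi)-[g,\p_\eta\phi+K_0\phi]\Big)\ud\eta=[\gamma,\psi]\qquad\text{for all }(\phi,\psi)\in\mathcal{D}.
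\end{align}
Define $g_\infty\in\wk$ by $[\gamma-g_\infty,\wk]=0$. The choice $\phi=0$ gives $[\gamma,\nk_0]=0$, so $g_\infty\in\nk_0$ by \eqref{split}. The choice $\psi=\phi(0)$ shows that the left side of \eqref{weak} equals $[\gamma-g_\infty,\phi(0)]$ when $\phi$ takes values in $V$. This is also true when $\phi$ takes values in $\wk$, since every term is then zero. Hence it is true for all $\phi\in C^1_c([0,\infty);L^2_\nu)$. In other words, $g$ solves the equation in \eqref{g} with $g(0)=\gamma-g_\infty$, which gives the boundary condition.

\step{Pointwise Bound}
For a.e.\ $\xi$, the function $g(\cdot,\xi)\in L^2(\R_+)$ solves $\xi_1\p_\eta g+\tilde\nu g=Kg+\sigma$. Extending the right side by zero to $\eta<0$, we find
\begin{align*}
g=\id_{\{\xi_1>0\}}(h-g_\infty)\ue^{-\tilde\nu\eta/\xi_1}+J*_\eta(Kg+\sigma),\qquad J:=\id_{\{\eta\xi_1>0\}}\abs{\xi_1}^{-1}\ue^{-\tilde\nu\eta/\xi_1}.
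\end{align*}
Here $\nm{J}_{L^1_\eta}\ls\nu^{-1}$ and $\nm{J}_{L^2_\eta}\ls\abs{\xi_1}^{-\frac12}$. For $U_p(\xi):=\nm{g(\cdot,\xi)}_{L^p}$, the inequalities of Young and Minkowski give
\begin{align*}
U_2\ls w^{-1}+\KK U_2,\qquad U_\infty\ls w^{-1}+\abs{\xi_1}^{-\frac12}\KK U_2,\qquad U_\infty\ls w^{-1}+\KK U_\infty.
\end{align*}
The first inequality and Lemma \ref{lem:weight} yield $U_2\ls w^{-1}$. The second then yields $U_\infty\ls(1+\abs{\xi_1}^{-\frac12})w^{-1}$. Insert this into the third and use \eqref{Grad}. Integration in $(u_2,u_3)$ first shows that
\begin{align*}
\int_{\R^3}\frac{\ue^{-c\abs{\xi-u}^2}}{\abs{\xi-u}}\abs{u_1}^{-\frac12}\ud u\ls\int_\R\ue^{-c(\xi_1-t)^2}\abs{t}^{-\frac12}\ud t\ls1,
\end{align*}
so $U_\infty\ls w^{-1}$. This completes \eqref{g}.
\end{proof}

Let $A^j_\theta$, $j=1,2,3$, be the components of $A_\theta(\xi)$. We define three smooth families of profiles by
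\begin{align}\label{profiles}
\big(G^j_\theta,c^j(\theta)\big):=\MM_\theta^{-1}\big(0,A^j_\theta|_{\xi_1>0}\big).
\end{align}
The problem is invariant under orthogonal changes of $(\xi_2,\xi_3)$. By uniqueness, $G^j_\theta$ is odd in $\xi_j$ for $j=2,3$, and
\begin{align}\label{limits}
c^1=(\zeta_0,\zeta_1,0,0),\qquad c^2=(0,0,\beta_0,0),\qquad c^3=(0,0,0,\beta_0)
\end{align}
for smooth functions $\zeta_0,\zeta_1,\beta_0$ of $\theta$. The last of these is the creep coefficient in \eqref{ghost}.

\section{Construction of Expansion}\label{sec:construction}

\subsection{Well-Posedness of Ghost-Effect Equation}

We quote the linear theory of the Dirichlet problem \cite[Sections 2.4 and 2.5]{Grisvard} and of the Stokes problem \cite{Cattabriga,AG}. On a bounded $C^{3,1}$ domain and for $1<s<\infty$:
\begin{itemize}
\item[(D)] The map $\Theta\mapsto(\dx\Theta,\Theta|_{\p\Omega})$ is an isomorphism from $W^{4,s}$ onto $W^{2,s}\times W^{4-\frac1s,s}(\p\Omega)$.
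\item[(S)] The map $(u,q)\mapsto(-\dx u+\nx q,\nx\cdot u,u|_{\p\Omega})$ is an isomorphism from $W^{3,s}\times(W^{2,s}/\R)$ onto the space of $(f,g,b)\in W^{1,s}\times W^{2,s}\times W^{3-\frac1s,s}(\p\Omega)$ with $\int_\Omega g=\int_{\p\Omega}b\cdot n$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Write $u=u_1$, $T=1+\Theta$ and $\rho=P/T$.

\step{Existence and Uniqueness}
For small $(u,\pp,\Theta)\in H^3\times H^2\times H^4$ with $u\cdot n|_{\p\Omega}=0$ and $\int_\Omega\pp=0$, define
\begin{align*}
\mathcal{F}(u,\pp,\Theta):=\Big(\rho u\cdot\nx u+\nx\pp-\nx\cdot\big(\tau^{(1)}-\tau^{(2)}\big),\ \nx\cdot\frac uT,\ \nx\cdot(\kh\nx T)-5P\nx\cdot u,\ u|_{\p\Omega},\ \Theta|_{\p\Omega}\Big).
\end{align*}
The target is the subspace of $H^1\times H^2\times H^2\times H^{\frac52}(\p\Omega)\times H^{\frac72}(\p\Omega)$ in which the second entry has mean zero and the fourth is tangential. The map is smooth, because $H^2,H^3,H^4$ are algebras on which smooth functions act smoothly. It vanishes at $0$, and its derivative there sends $(u,\pp,\Theta)$ to
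\begin{align*}
\Big(\nx\pp-\lambda\dx u-\frac\lambda3\nx(\nx\cdot u)+\frac{2\lambda^2K_1}{3P}\nx\dx\Theta,\ \ \nx\cdot u,\ \ \kh\dx\Theta-5P\nx\cdot u,\ \ u|_{\p\Omega},\ \ \Theta|_{\p\Omega}\Big),
\end{align*}
with $\lambda$ and $\kh$ evaluated at $1$. This operator is triangular. The second entry prescribes $\nx\cdot u$. The third and fifth then determine $\Theta$ by (D). What remains is a Stokes problem with compatible data, which determines $(u,\pp)$ by (S). So the derivative is an isomorphism.

Problem \eqref{ghost} reads $\mathcal{F}=\big(0,0,0,\beta_0(T_w)\nabla T_w,T_w-1\big)$, and the right side has norm $O(\delta)$. The inverse function theorem gives existence, uniqueness in a fixed ball, and \eqref{est:fluid} for $s=2$. For small $\delta_0$ the values of $T$ lie in $I$.

\step{Higher Integrability}
Suppose \eqref{est:fluid} holds for some $s\ge2$, and let $s'\in(s,\infty)$ be such that $W^{1,s}\subset L^{s'}$. The boundary values of $u$ and $\Theta$ are $O(\delta)$ in $W^{3,\infty}$ and $W^{4,\infty}$, hence in the trace spaces for every exponent. The quantities
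\begin{align}\label{heat}
\nx\cdot u=T^{-1}u\cdot\nx T,\qquad \dx T=\kh^{-1}\big(5P\nx\cdot u-\kh'\abs{\nx T}^2\big)
\end{align}
are $O(\delta)$ in the algebra $W^{3,s}\subset W^{2,s'}$. So $\nm{T-1}_{W^{4,s'}}\ls\delta$ by (D). With $q:=\pp/\lambda(T)$, the momentum equation becomes
\begin{align*}
-\dx u+\nx q=\tfrac13\nx(\nx\cdot u)+\lambda^{-2}\big(\tau^{(1)}-\pp\id\big)\nx\lambda-\lambda^{-1}\rho u\cdot\nx u-\lambda^{-1}\nx\cdot\tau^{(2)}.
\end{align*}
The last term is $O(\delta)$ in $W^{1,s'}$ by the new bound on $T$, and the others are $O(\delta)$ in $W^{2,s}\subset W^{1,s'}$. The mean of $q$ is $O(\delta)$, so (S) gives \eqref{est:fluid} for $s'$. One such step leads from $2$ to $6$, and a second from $6$ to any finite exponent. No further smallness is used.
\end{proof}

By Sobolev embedding and \eqref{heat}, for every $\alpha\in(0,1)$,
\begin{align}\label{Holder}
\nm{T-1}_{C^3}+\nm{\dx T}_{C^{2,\alpha}}\ls\delta.
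\end{align}

\subsection{Construction of Boundary Layer \texorpdfstring{$\fb$}{}}

In the frame that defines $\xi$, the components of $\nx T$ at the wall are
\begin{align*}
(d_1,d_2,d_3):=-\big(\p_nT,\ \varsigma_1\cdot\nabla T_w,\ \varsigma_2\cdot\nabla T_w\big).
\end{align*}
Thus $A_T(v)\cdot\nx T=\sum_jd_jA^j_{T_w}(\xi)$. By \eqref{flux}, \eqref{profiles} and \eqref{limits}, the solution of \eqref{Milne} is
\begin{align}\label{Phi}
\mh_w(\Phi-\Phi_\infty)=\sum_{j=1}^3d_jG^j_{T_w},\qquad
\mh_w\Phi_\infty=d_1\big(\zeta_0\mu_w+\zeta_1\dot\mu_{T_w}\big)+\frac{\beta_0\nabla T_w\cdot v}{T_w}\mu_w.
\end{align}
By uniqueness it does not depend on the frame. Comparison with \eqref{Pi} gives $u^B=\beta_0\nabla T_w=u_1|_{\p\Omega}$ and $T^B=-\zeta_1\p_nT$.

By \eqref{weight}, each $\ue^{K_0\eta}\mhh_\theta G^j_\theta$ is a smooth family in $\lw$. Its composition with $T_w$ therefore has three bounded $\iota$-derivatives. The coefficients $d_2,d_3$ are $O(\delta)$ in $W^{3,\infty}$, and $d_1$ is $O(\delta)$ in $W^{2,\infty}$ by \eqref{Holder}. The cutoff $\chi_\e$ is bounded and independent of $\iota$. The Leibniz rule now gives the first estimate in \eqref{est:fB}. When $\p_nT\in W^{3,\infty}$ it also gives
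\begin{align}\label{top}
\nm{\ue^{K_0\eta}\Big(\p^3_{\iota_i}\fb+\big(\p^3_{\iota_i}\p_nT\big)\chi_\e\mhh_wG^1_{T_w}\Big)}_{\lw}\ls\delta,
\end{align}
which implies the second.

\subsection{Construction of \texorpdfstring{$f_1$}{f1}}

Extend $n$ to a field in $W^{3,\infty}(\Omega)$, and set
\begin{align*}
T_1:=-\zeta_1(T)\,n\cdot\nx T,\qquad \rho_1:=-\rho T_1/T.
\end{align*}
Then $T\rho_1+\rho T_1=0$, $T_1|_{\p\Omega}=T^B$ and $\nm{T_1}_{W^{3,s}}\ls\delta$. Formula \eqref{f1} becomes
\begin{align}\label{F1}
F_1:=\mh f_1=-A_T\cdot\nx T+\frac{u_1\cdot v}{T}\mu+T_1\dot\mu_T.
\end{align}
By parity and \eqref{A}, its fluxes are
\begin{align}\label{fluxF1}
\int vF_1\ud v=\rho u_1,\qquad \int v\otimes v\,F_1\ud v=0,\qquad \int v\abs{v}^2F_1\ud v=5Pu_1-\kh\nx T.
\end{align}
At the wall, $F_1+\mh_w(\Phi-\Phi_\infty)$ equals $-d_1\zeta_0\mu_w$ on $\{v\cdot n<0\}$, by \eqref{Milne} and \eqref{Phi}. Its mass flux is $\rho u_1\cdot n=0$, by \eqref{flux} and \eqref{fluxF1}. This proves (M2).

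For $l\in\{2,3\}$, say that $F$ is \emph{of class $l$ in $E$} if it is a finite sum of terms $z(x)\Psi_{T(x)}$, where $\Psi_\theta$ is a fixed smooth family in $E$ and $z$ is a scalar with $\nm{z}_{W^{l,s}}\ls\delta$. By \eqref{weight} and \eqref{Holder}, the map $x\mapsto\mhh\Psi_{T(x)}$ is bounded in $C^3(\overline\Omega;\lw)$. The Leibniz rule and the trace theorem for $z$ then show that such an $F$ satisfies
\begin{align}\label{class}
\nm{\mhh F}_{W^{l,s}\lw}+\abs{\mhh F}_{W^{l-\frac1s,s}\lw}\ls\delta.
\end{align}
By \eqref{F1}, $F_1$ is of class $3$ in $E$. This proves \eqref{est:f1}.

\subsection{Construction of \texorpdfstring{$f_2$}{f2}}

By \eqref{flux} and the oddness of $G^2_\theta$ and $G^3_\theta$, the mass flux of the cutoff layer at the wall is
\begin{align*}
\int(v\cdot n)\mh_w\fb\ud v=-\e\,y_\e(T_w)\,\p_nT,\qquad
y_\e(\theta):=\int\frac{\xi_1}{\e}\chi\Big(\frac{\xi_1}{\e}\Big)G^1_\theta(0,\xi)\ud\xi.
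\end{align*}
Since $t\chi(t)$ is bounded, $y_\e$ and each of its derivatives are bounded on $I$ uniformly in $\e$. Set
\begin{align*}
\rho_2:=\pp/T,\qquad u_2:=\rho^{-1}y_\e(T)\,(n\cdot\nx T)\,n,\qquad T_2:=0.
\end{align*}
Then $T\rho_2+\rho T_2=\pp$ and $\nm{u_2}_{W^{3,s}}\ls\delta$.

The three fluxes in \eqref{fluxF1} are divergence free by \eqref{ghost}. Hence $S:=Q[F_1,F_1]-v\cdot\nx F_1$ takes values in $\Et_0$, which completes (M1). Formula \eqref{f2} becomes
\begin{align*}
F_2:=\mh f_2=\LL_T^{-1}S+\Big(\frac{\pp}{P}+\frac{u_2\cdot v}{T}\Big)\mu.
\end{align*}
The mass flux of $\e^2F_2$ is $\e^2\rho u_2\cdot n=\e^2y_\e(T_w)\p_nT$. It cancels that of $\e\mh_w\fb$, while $\mu$ and $F_1$ carry none. This proves (M3).

Finally, \eqref{F1} and the bound on $Q$ show that $S$ is of class $2$ in $\Et$. Extend $\LL_\theta^{-1}$ to $\Et$ by composing it with a fixed bounded projection onto $\Et_0$, which has finite codimension. Applying it term by term and using Lemma \ref{lem:inverse}, we see that $F_2$ is of class $2$ in $E$. So \eqref{class} gives \eqref{est:f2}, and Theorem \ref{thm:main}(ii) is proved.\qed

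\section{Third Tangential Derivative}\label{sec:top}

Both proofs in this section use Schauder's theorem \cite[Theorem 6.19]{GT}. On a bounded $C^{4,\alpha}$ domain, any $R\in C^2(\overline\Omega)$ satisfies
\begin{align}\label{Schauder}
\nm{R}_{C^{4,\alpha}}\ls\nm{\dx R}_{C^{2,\alpha}}+\abs{R}_{C^{4,\alpha}}
\end{align}
whenever the right side is finite.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Apply \eqref{Schauder} to $T-1$ with exponent $\alpha/2$. By \eqref{Holder} and interpolation,
\begin{align*}
\abs{\p_nT}_{W^{3,\infty}}\ls\abs{T_w-1}_{C^{4,\alpha/2}}\ls\delta^{\frac12}\abs{T_w-1}_{C^{4,\alpha}}^{\frac12}.
\end{align*}
Now \eqref{est:top} follows from \eqref{est:fB}.
\end{proof}

The counterexample rests on the classical failure of \eqref{Schauder} at $\alpha=0$.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $\Omega$ be the unit ball centered at $(0,0,1)$. For $0<t<1$ put
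\begin{align*}
z:=x_1+\mathrm{i}(x_3+t),\qquad h_t:=\operatorname{Im}\big(z^4\log z\big).
\end{align*}
This function is smooth and harmonic on $\overline\Omega$. Its derivatives of order at most three are bounded uniformly in $t$, and for unit vectors $e^1,\dots,e^4$,
\begin{align}\label{D4}
\nx^4h_t[e^1,\dots,e^4]=24\log\abs{z}\ \operatorname{Im}\prod_{j=1}^4\big(e^j_1+\mathrm{i}e^j_3\big)+O(1).
\end{align}
At $x\in\p\Omega$ we have $\abs{z}\ge x_3=\abs{x}^2/2$, and every unit tangent vector satisfies $\abs{e_3}=\abs{e\cdot x}\le\abs{x}$. So \eqref{D4} is bounded for tangent vectors, and $\abs{h_t}_{W^{4,\infty}}\ls1$ uniformly in $t$.

Take $T_w:=1+\sigma\big(h_t-h_t(0)\big)$ with $\sigma>0$ small, so that $T_w(0)=1$ and $\delta\ls\sigma$. The function $T-1-\sigma\big(h_t-h_t(0)\big)$ vanishes on $\p\Omega$ and has Laplacian $\dx T$. By \eqref{Holder} and \eqref{Schauder} it is $O(\sigma)$ in $C^{4,\alpha}$. Use spherical coordinates with equator $\{x_2=0\}$ and longitude $\iota_1$. At the origin the $\iota_1$-direction is $(1,0,0)$ and $n=(0,0,-1)$, so \eqref{D4} gives
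\begin{align*}
\p^3_{\iota_1}\p_nT(0)=24\sigma\abs{\log t}+O(\sigma).
\end{align*}

The profile $G^1_1$ is not zero. Otherwise $A^1_1$, which is $\xi_1$ times a nonzero radial function, would agree on $\{\xi_1>0\}$ with the radial function $m_1[c^1]$. Hence the norm of $\chi_\e M^{-\frac12}G^1_1$ in $\lw$ is bounded below for small $\e$. By \eqref{top} and the continuity of $\p^3_{\iota_1}\p_nT$,
\begin{align*}
\nm{\p^3_{\iota_1}\fb}_{\lw}\ge c\,\sigma\abs{\log t}-C\sigma
\end{align*}
with $c,C>0$ independent of $\sigma$, $t$ and small $\e$. Choose $t=\ue^{-1/\sigma^2}$ and let $\sigma\to0$.
\end{proof}

\begin{remark}\label{rem:domain}
In \cite{EGMW} the domain is introduced as $C^3$, and its boundary is later taken to be smooth. Class $C^3$ alone is not enough for \eqref{est:fluid}. Let $T_w$ be nonconstant and equal to its maximum on an open piece of $\p\Omega$. By \eqref{heat} and Hopf's lemma, $\nx T\ne0$ on that piece. It is then a regular level surface of $T$, so \eqref{est:fluid} forces it to be of class $C^{3,\alpha}$ for every $\alpha<1$.
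\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} C. Amrouche and V. Girault, \emph{On the existence and regularity of the solution of Stokes problem in arbitrary dimension}, Proc. Japan Acad. Ser. A Math. Sci., 67 (1991), pp. 171--175.

\bibitem{BCN} C. Bardos, R. E. Caflisch and B. Nicolaenko, \emph{The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas}, Comm. Pure Appl. Math., 39 (1986), pp. 323--352.

\bibitem{Beals} R. Beals, \emph{An abstract treatment of some forward-backward problems of transport and scattering}, J. Funct. Anal., 34 (1979), pp. 1--20.

\bibitem{Bernhoff} N. Bernhoff, \emph{Linear half-space problems in kinetic theory: abstract formulation and regime transitions}, arXiv:2201.03459.

\bibitem{BG} N. Bernhoff and F. Golse, \emph{On the boundary layer equations with phase transition in the kinetic theory of gases}, Arch. Ration. Mech. Anal., 240 (2021), pp. 51--98.

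\bibitem{Bobylev} A. V. Bobylev, \emph{Quasistationary hydrodynamics for the Boltzmann equation}, J. Stat. Phys., 80 (1995), pp. 1063--1083.

\bibitem{Caflisch} R. E. Caflisch, \emph{The fluid dynamic limit of the nonlinear Boltzmann equation}, Comm. Pure Appl. Math., 33 (1980), pp. 651--666.

\bibitem{Cattabriga} L. Cattabriga, \emph{Su un problema al contorno relativo al sistema di equazioni di Stokes}, Rend. Sem. Mat. Univ. Padova, 31 (1961), pp. 308--340.

\bibitem{CGS} F. Coron, F. Golse and C. Sulem, \emph{A classification of well-posed kinetic layer problems}, Comm. Pure Appl. Math., 41 (1988), pp. 409--435.

\bibitem{DEL} A. De Masi, R. Esposito and J. L. Lebowitz, \emph{Incompressible Navier-Stokes and Euler limits of the Boltzmann equation}, Comm. Pure Appl. Math., 42 (1989), pp. 1189--1214.

\bibitem{EGMW} R. Esposito, Y. Guo, R. Marra and L. Wu, \emph{Ghost effect from Boltzmann theory: expansion with remainder}, arXiv:2301.09560.

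\bibitem{EGMW2} R. Esposito, Y. Guo, R. Marra and L. Wu, \emph{Ghost effect from Boltzmann theory}, arXiv:2301.09427.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Glassey} R. T. Glassey, \emph{The Cauchy Problem in Kinetic Theory}, SIAM, 1996.

\bibitem{GP} F. Golse and F. Poupaud, \emph{Stationary solutions of the linearized Boltzmann equation in a half-space}, Math. Methods Appl. Sci., 11 (1989), pp. 483--502.

\bibitem{GMZ} W. Greenberg, C. V. M. van der Mee and P. F. Zweifel, \emph{Generalized kinetic equations}, Integral Equations Operator Theory, 7 (1984), pp. 60--95.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Guo} Y. Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal., 197 (2010), pp. 713--809.

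\bibitem{HW} F. Huang and Y. Wang, \emph{Boundary layer solution of the Boltzmann equation for diffusive reflection boundary conditions in half-space}, SIAM J. Math. Anal., 54 (2022); arXiv:2104.03447.

\bibitem{KGF} M. N. Kogan, V. S. Galkin and O. G. Fridlender, \emph{Stresses produced in gases by temperature and concentration inhomogeneities. New types of free convection}, Sov. Phys. Usp., 19 (1976), pp. 420--428.

\bibitem{LST} C. D. Levermore, W. Sun and K. Trivisa, \emph{Local well-posedness of a ghost effect system}, Indiana Univ. Math. J., 60 (2011), pp. 517--576.

\bibitem{LLS} Q. Li, J. Lu and W. Sun, \emph{A convergent method for linear half-space kinetic equations}, arXiv:1408.6630.

\bibitem{Lions} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem{Sone} Y. Sone, \emph{Kinetic Theory and Fluid Dynamics}, Birkh\"auser, 2002.

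\bibitem{UYY} S. Ukai, T. Yang and S.-H. Yu, \emph{Nonlinear boundary layers of the Boltzmann equation: I. Existence}, Comm. Math. Phys., 236 (2003), pp. 373--393.

\bibitem{Wu} L. Wu, \emph{Hydrodynamic limit with geometric correction of stationary Boltzmann equation}, arXiv:1409.3945.

\end{thebibliography}

\end{document}
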